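\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\bG}{\pmb{\Gamma}}
\newcommand{\bers}{\beta(\pmb{\Gamma})}
\newcommand{\cbers}{\overline{\beta(\pmb{\Gamma})}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
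\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bers Slices of Univalent Maps by the Continuity Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazebnik, Makarov and Mukherjee proved that the Schwarz reflections of the family $\Sigma_d^*$ of univalent rational maps are the conformal matings of $\overline z^d$ with the groups in the closed Bers slice of an ideal polygon reflection group, and that this correspondence is a homeomorphism. We give a short proof that uses only classical function theory. The main step shows, from one level set of $\arg h'$, that a label-preserving conformal map $h$ between two droplets is the identity. Existence then follows from invariance of domain.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Both sides of Sullivan's dictionary \cite{Sul85} have a way of combining two dynamical systems into one: simultaneous uniformization for Fuchsian groups \cite{Ber60}, and mating for polynomials \cite{Dou83}. A group can also be combined with a polynomial. Bullett and Penrose did this with algebraic correspondences \cite{BP94}, and Lee, Lyubich, Makarov and Mukherjee did it with Schwarz reflection maps \cite{LLMM18}. The first example of the latter kind is reflection in the deltoid, which mates $\overline z^2$ with the ideal triangle group.

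In degree $d$ the deltoid is replaced by the curves $f(\T)$, where $f$ ranges over the family $\Sigma_d^*$ of maps $z+a_1z^{-1}+\dots-\frac1dz^{-d}$ that are univalent outside the unit disk. The triangle group is replaced by the group $\bG_{d+1}$ generated by reflections in the sides of the regular ideal $(d+1)$-gon, which has a Bers slice $\beta(\bG_{d+1})$ of deformations. Lazebnik, Makarov and Mukherjee identified the two parameter spaces \cite[Theorem~A]{LMM20}. The terms in their theorem are defined in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Let $d\ge2$. For every $f\in\Sigma_d^*$, the Schwarz reflection $\sigma_f$ is a conformal mating of $z\mapsto\overline z^d$ with exactly one group $\Gamma_f\in\overline{\beta(\bG_{d+1})}$. Moreover, $f\mapsto\Gamma_f$ is a homeomorphism of $\Sigma_d^*$ onto $\overline{\beta(\bG_{d+1})}$.
\end{thmx}

The original proof rests on the two main constructions of \cite{LMM19}. Surjectivity comes from pinching quasiconformal deformations of Schwarz reflections. Injectivity comes from a quasiconformal pullback argument, which needs the asymptotics of conformal maps at cusps and double points. The proof also uses Tukia's rigidity theorem for Kleinian groups, a Lefschetz count of fixed points, and a comparison of laminations. Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN20} later recovered these matings from Thurston's characterization of rational maps and David surgery, and derived rigidity from conformal removability of limit sets. We refer to \cite{LyM23} for a survey, and to \cite{LLM24,Laz26} for other families of Schwarz reflections.

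The purpose of this paper is to prove Theorem~\ref{thm:A} without any of these tools. The droplet $T(f)=\Ch\setminus f(\D^*)$ is a polygon with zero angles, possibly pinched, and so is the bounded part $T(\Gamma)$ of the fundamental domain of a group $\Gamma$. We pair $f$ with $\Gamma$ when the two labeled polygons are conformally equivalent, and argue in three steps.

\emph{Rigidity.} The tangent to $t\mapsto f(e^{it})$ turns at the constant rate $-(d-1)/2$. This gives a formula for $h'$ on the boundary whenever $h$ is a conformal equivalence of droplets. Unless $h$ is the identity, the formula contradicts the monotonicity of $|h'|$ along level curves of $\arg h'$. No dynamics is involved. For groups, Green's formula suffices.

\emph{Mating.} Inverse branches of $\sigma_f$ contract the Euclidean metric. A single coding lemma then extends an equivalence $T(\Gamma)\to T(f)$ to a conjugacy, and its uniqueness clause gives the gluing relation.

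\emph{Existence.} Unpinched droplets form a manifold of dimension $d-2$, as do conformal classes of $(d+1)$-gons. Rigidity, compactness and invariance of domain show that every class occurs. Pinched polygons are reached by taking limits.

We have not found the level curve argument in the literature. The other ingredients have precedents. The constant turning rate, the local injectivity and three-corner arguments of Subsection~\ref{sub:sigma}, and the idea of perturbing $f$ while keeping its tangent directions are from Lee and Makarov \cite[\S\S2--3]{LM14}, who build on Suffridge \cite{Suf72}. The pairing of $f$ with $\Gamma$, the expansion formula \eqref{eq:expand}, and the use of Bers's construction in Lemma~\ref{lem:bers} follow \cite{LMM20}. Comparing a map of circle domains with the identity is a classical route to uniqueness \cite{Shi41,HS93}. The continuity method goes back to Brouwer and Koebe, and coding by shrinking pieces is standard in polynomial dynamics \cite{DH85}. We reprove everything we need about $\Sigma_d^*$. The separate result \cite[Theorem~B]{LMM20} on Julia sets is not treated here.

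The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the elementary geometry of the polygons. Sections~\ref{sec:rigid}, \ref{sec:mating} and \ref{sec:homeo} carry out the three steps in order, and the proof of Theorem~\ref{thm:A} is assembled at the end of Section~\ref{sec:homeo}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix $d\geq2$ and put $n:=d+1$, $\kappa:=(d-1)/2$ and $\omega:=e^{2\pi i/n}$. Cusps, sides and circles are indexed modulo $n$. We write $\T:=\partial\D$ and $\D^*:=\Ch\setminus\overline\D$.
\end{notation}

\subsection{The Family $\Sigma_d^*$ and Its Droplets}\label{sub:sigma}

\begin{definition}
The family $\Sigma_d^*$ consists of the maps
\begin{equation}\label{eq:form}
f(z)=z+\frac{a_1}{z}+\dots+\frac{a_{d-1}}{z^{d-1}}-\frac1{dz^d}
\end{equation}
that are univalent on $\D^*$. It is topologized by the coefficients. For $f\in\Sigma_d^*$ we put $\Omega_f:=f(\D^*)$ and $\gamma_f(u):=f(e^{iu})$. The \emph{droplet} is $T(f):=\Ch\setminus\Omega_f$. The \emph{Schwarz reflection} $\sigma_f:\overline{\Omega_f}\to\Ch$ is defined by $\sigma_f(f(w)):=f(1/\overline w)$ for $|w|\ge1$; it is the identity on $\partial\Omega_f$. We drop the subscript $f$ when no confusion can arise.
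\end{definition}

\begin{lem}\label{lem:formula}
The space $\Sigma_d^*$ is compact. For $f\in\Sigma_d^*$, the derivative $f'$ has $n$ simple zeros on $\T$. Their arguments can be listed in exactly one way as an increasing sequence $(t_j)_{j\in\Z}$ with $t_{j+n}=t_j+2\pi$ and $t_1+\dots+t_n=n\pi$. We have
\begin{gather}
\gamma'(t)=ie^{-i\kappa t}q(t),\quad\text{where } q(t):=\prod_{j=1}^n2\sin\frac{t_j-t}{2},\label{eq:tangent}\\
|\overline\partial\sigma(f(w))|=|w|^{d-1}>1\quad\text{for }1<|w|<\infty.\label{eq:expand}
\end{gather}
\end{lem}

\begin{proof}
The monic polynomial $z^nf'(z)$ has constant term $1$ and no zero in $\D^*$. So its zeros lie on $\T$, and their arguments add up to $n\pi$ modulo $2\pi$. A multiple zero on $\T$ would contradict univalence. Shifting the list by one place changes the sum by $2\pi$, so exactly one list has sum $n\pi$. The factorization $f'(z)=\prod_j(1-e^{it_j}/z)$ gives $f'(e^{it})=e^{-int/2}q(t)$, which is \eqref{eq:tangent}. It also gives $|f'(1/\overline w)|=|w|^n|f'(w)|$, and \eqref{eq:expand} follows by the chain rule. Finally, it bounds the coefficients of $f$, so $\Sigma_d^*$ is compact by Hurwitz's theorem.
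\end{proof}

The \emph{cusps} of $T(f)$ are the points $\zeta_j:=\gamma(t_j)$, and its \emph{sides} are the arcs $s_j:=\gamma([t_j,t_{j+1}])$. This labeling is continuous in $f$, and $t_1=\pi/n$ for $f_0(z):=z-1/(dz^d)\in\Sigma_d^*$. It is therefore the labeling used in \cite{LMM20}. The domain $\Omega$ lies to the right of $\gamma$, and by \eqref{eq:tangent} every side bends strictly to the right.

Let $\mathcal A\supset\Sigma_d^*$ be the set of all maps $F$ of the form \eqref{eq:form} for which
\[
q_F(t):=e^{int/2}F'(e^{it})=2\cos\frac{nt}2-\sum_{k=1}^{d-1}ka_ke^{i(\kappa-k)t}
\]
is real for real $t$. The condition says that $a_{d-1}=0$ and $(d-1-k)a_{d-1-k}=k\overline{a_k}$ for $1\le k\le d-2$. Thus $\mathcal A$ is a real affine space of dimension $d-2$. For $F\in\mathcal A$ the curve $\gamma_F(t):=F(e^{it})$ has derivative $ie^{-i\kappa t}q_F(t)$. Hence, for all real $s,t,y$,
\begin{equation}\label{eq:normal}
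\re\Big(e^{i\kappa y}\big(\gamma_F(t)-\gamma_F(s)\big)\Big)=\int_s^tq_F(x)\sin\big(\kappa(x-y)\big)\,dx.
\end{equation}

\begin{lem}\label{lem:local}
For each $f\in\Sigma_d^*$ there is $\delta>0$ such that $\gamma_F(s)\neq\gamma_F(t)$ whenever $0<t-s<\delta$ and $F\in\mathcal A$ is close enough to $f$.
\end{lem}

\begin{proof}
The zeros of $q_f$ are simple. So we may choose $\delta<\pi/\kappa$ such that $q_F$ has at most one zero in $[s,t]$, and that zero is simple. Let $y$ be this zero, or let $y=s$ if there is none. The integrand in \eqref{eq:normal} then has a constant nonzero sign for $x\ne y$.
\end{proof}

\begin{lem}\label{lem:polygon}
Let $f\in\Sigma_d^*$ and $T:=T(f)$.
\begin{enumerate}
\item The curve $\partial T$ has finitely many multiple points. Each is a double point of two smooth branches with opposite unit tangent vectors.
\item The sides are simple arcs. Two sides share at most one point, and no point lies on three sides.
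\item The components of $\Int T$ are finitely many Jordan domains, whose closures cover $T$ and meet only at double points. The boundary of each contains arcs of at least three sides. If it contains the point $s_i\cap s_j$, then it has a zero angle there, between an arc of $s_i$ and an arc of $s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Small half-disks in $\D^*$ centered at distinct points of $\T$ have disjoint images. Each image subtends the angle $\pi$, or $2\pi$ if the center is critical. So a multiple point is as described in (1). Its two branches bend away from their common tangent line on opposite sides, so they do not meet again nearby. Together with Lemma~\ref{lem:local}, this gives finiteness.

The inside of a Jordan curve contained in $\partial T$ misses $\Omega$. Its smooth arcs therefore turn negatively, while each corner turns by at most $\pi$. As the total turning is $2\pi$, there are at least three corners. A self-intersecting side, or two sides meeting twice, would produce a Jordan curve with at most two corners. This proves (2).

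Near a cusp $\Int T$ consists of one horn of angle zero, and near a double point it consists of two. Those two horns lie in different components, since otherwise a Jordan curve in $T$ through the double point would separate $\Omega$. So the components, which are simply connected, are Jordan domains. Each is bounded by some of the finitely many arcs between cusps and double points. By (2), the union of two sides contains no Jordan curve. This proves (3).
\end{proof}

Cusps and double points are called \emph{singular}, and the other points of $\partial T$ are called \emph{regular}. We write $T^o$ for $T$ minus its singular points. The \emph{tiling set} $\mathcal T_\infty(\sigma_f)$ consists of the points whose orbit under $\sigma_f$ meets $T^o(f)$.

\subsection{The Bers Slice and Its Polygons}

Let $\mathbf C_j$ be the circle orthogonal to $\T$ at $\omega^{j-1}$ and $\omega^j$, let $\rho_j$ be the reflection in $\mathbf C_j$, and let $\bG=\bG_n$ be the group generated by $\rho_1,\dots,\rho_n$.

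\begin{definition}
The \emph{Bers slice} $\bers$ is the set of representations $g\mapsto\tau\circ g\circ\tau^{-1}$ of $\bG$, where $\tau(z)=z+O(1/z)$ is a quasiconformal map of $\Ch$ whose Beltrami coefficient is $\bG$-invariant and vanishes on $\D^*$. Its closure $\cbers$ is taken among the discrete, faithful representations that preserve orientation type and send parabolics to parabolics. The topology is that of convergence on generators. We identify a representation with its image $\Gamma$, together with the images $r_j$ of the $\rho_j$.
\end{definition}

\begin{lem}\label{lem:groups}
The space $\cbers$ is compact, and each $\Gamma\in\cbers$ has the following properties.
\begin{enumerate}
\item The $r_j$ are reflections in circles $C_j$ that bound disjoint open disks $D_j\subset\C$, and $C_{j-1}$ touches $C_j$ at a point $\eta_j$.
\item There is a univalent map $\phi_\Gamma(z)=z+O(1/z)$ on $\D^*$ with $\phi_\Gamma\circ\rho_j=r_j\circ\phi_\Gamma$.
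\item Let $\Pi(\Gamma)$ be the closure of the component of $\Ch\setminus\bigcup\overline{D_j}$ containing $\infty$. Then $\phi_\Gamma$ induces a homeomorphism $\Pi(\bG)\to\Pi(\Gamma)$ that sends $\omega^{j-1}$ to $\eta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Gamma\in\bers$, the map $r_j$ is an anti-M\"obius involution fixing the curve $\tau(\mathbf C_j)$, and everything holds with $\phi_\Gamma=\tau$. Now take a sequence $\Gamma_k\in\bers$. After passing to a subsequence, the normalized univalent maps $\phi_{\Gamma_k}$ converge to a univalent map $\phi$. The $j$-th circle of $\Gamma_k$ has center $\phi_{\Gamma_k}(\rho_j(\infty))$ and contains $\phi_{\Gamma_k}(\mathbf C_j\cap\D^*)$. So these circles converge to nondegenerate circles, and (1) and (2) hold in the limit. By (2) the limit representation is discrete and faithful, and hence it still sends parabolics to parabolics.

A point of $\Pi(\bG)\cap\D^*$ near $\omega^{j-1}$ is at small hyperbolic distance in $\D^*$ from both $\mathbf C_{j-1}$ and $\mathbf C_j$. By Koebe's theorem its image under $\phi$ is close to both $C_{j-1}$ and $C_j$, hence to $\eta_j$. So $\phi$ extends to a continuous injection on $\Pi(\bG)$. The domain $\phi(\Int\Pi(\bG))$ contains $\infty$, avoids the disks, and has its boundary on the circles. This gives (3).
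\end{proof}

Let $T(\Gamma)$ be the closure of the union of the bounded components of $\C\setminus\bigcup\overline{D_j}$. Its \emph{cusps} are the points $\eta_j$. Its \emph{side} $s_j$ is the arc of $C_j$ running clockwise from $\eta_j$ to $\eta_{j+1}$; the complementary arc bounds $\Pi(\Gamma)$. The remaining tangencies among the circles are its double points. The conclusions of Lemma~\ref{lem:polygon} hold for $T(\Gamma)$ as well, since its complement is connected and its sides lie on the boundaries of disjoint round disks.

By Poincar\'e's polyhedron theorem, the translates of $\Ch\setminus\bigcup D_j$, with the points of tangency removed, tile the domain of discontinuity of $\Gamma$ (see \cite[Part~II, Chapter~5]{VS93} and \cite[\S3.5]{Mar07}). So its unbounded component is $\Omega_\infty(\Gamma)=\phi_\Gamma(\D^*)$. This component is invariant, so its boundary is the limit set $\Lambda(\Gamma)$. The interior of
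\[
\mathcal K(\Gamma):=\Ch\setminus\Omega_\infty(\Gamma)
\]
is thus the union of the translates of $T^o(\Gamma)$. The \emph{reflection map} $\rho_\Gamma$ is defined to be $r_j$ on $\overline{D_j}$.

\begin{definition}
A \emph{polygon} is one of the sets $T(f)$ or $T(\Gamma)$. An \emph{equivalence} of polygons is a homeomorphism that is conformal on the interior and sends the $j$-th cusp to the $j$-th cusp for every $j$.
\end{definition}

An equivalence preserves the orientation of boundary arcs, and at a double point the boundary curve always passes from one adjacent component of the interior to the other. So an equivalence maps the $j$-th side onto the $j$-th side.

\subsection{The Definition of Mating}

The map $\phi_\Gamma$ extends continuously to $\T$. There is also a homeomorphism $\mathcal E$ of $\T$ that fixes the $n$-th roots of unity and conjugates $\rho_{\bG}$ to $p(z):=\overline z^d$. Both facts are proved in Example~\ref{ex:systems}. Let $\sim$ be the equivalence relation on $\mathcal K(\Gamma)\sqcup\overline\D$ generated by $\phi_\Gamma(\xi)\sim\overline{\mathcal E(\xi)}$ for $\xi\in\T$. The next definition is that of \cite[\S2.3]{LMM20} for this $p$.

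\begin{definition}\label{def:mating}
The map $\sigma_f$ is a \emph{conformal mating} of $\Gamma$ with $p$ if there are continuous maps $\psi_p:\overline\D\to\Ch\setminus\mathcal T_\infty(\sigma_f)$ and $\psi_\Gamma:\mathcal K(\Gamma)\to\overline{\mathcal T_\infty(\sigma_f)}$, conformal on the interiors, such that
\begin{enumerate}
\item $\psi_p\circ p=\sigma_f\circ\psi_p$;
\item $\psi_\Gamma$ restricts to an equivalence $T(\Gamma)\to T(f)$, and $\psi_\Gamma\circ\rho_\Gamma=\sigma_f\circ\psi_\Gamma$ on $\mathcal K(\Gamma)\setminus\Int T(\Gamma)$;
\item $\psi_\Gamma(z)=\psi_p(w)$ if and only if $z\sim w$.
\end{enumerate}
\end{definition}

\subsection{Two Facts on Riemann Maps}

The first is Lindel\"of's formula for the argument of the derivative, in a form that allows corners. The second is Rad\'o's convergence theorem.

\begin{thm}[{\cite[Theorem~3.15]{Pom92}}]\label{thm:lindelof}
Let $\chi$ map $\D$ conformally onto a Jordan domain bounded by finitely many $C^1$ arcs. Let $\alpha(t)$ be the direction angle of the forward tangent at $\chi(e^{it})$, chosen to be continuous along each arc and to jump by $\pi-\vartheta$ at a vertex of interior angle $\vartheta\in[0,2\pi]$. Then the Poisson integral of $\alpha(t)-t-\pi/2$ is a branch of $\arg\chi'$.
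\end{thm}

\begin{thm}[{\cite[Theorem~2.11]{Pom92}}]\label{thm:rado}
If parametrized Jordan curves converge uniformly to a parametrized Jordan curve, then the Riemann maps onto their insides, normalized at a fixed interior point, converge uniformly on $\overline\D$.
\end{thm}

\section{Rigidity of Polygons}\label{sec:rigid}

In this section we show that $f$ and $\Gamma$ are determined by the equivalence classes of their polygons.

\begin{prop}\label{prop:rigid-f}
Let $f,\tilde f\in\Sigma_d^*$. If there is an equivalence $h:T(f)\to T(\tilde f)$, then $f=\tilde f$.
\end{prop}

\begin{proof}
Let $T:=T(f)$, and mark with a tilde the objects attached to $\tilde f$. We have $h\circ\gamma=\tilde\gamma\circ\varphi$, where $\varphi$ is an increasing homeomorphism of $\R$ with $\varphi(t_j)=\tilde t_j$ for all $j$, and
\[
\theta(t):=\varphi(t)-t
\]
is $2\pi$-periodic. It suffices to prove that $\theta$ is constant. Indeed, the constant is then $0$, because $\sum_{j=1}^n t_j=\sum_{j=1}^n\tilde t_j$. So $f'$ and $\tilde f'$ have the same zeros, and $f=\tilde f$.

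By Schwarz reflection, $h$ extends conformally across every regular boundary point. At such a point $\varphi$ is real-analytic, and \eqref{eq:tangent} gives
\begin{equation}\label{eq:hprime}
h'(\gamma(t))=e^{-i\kappa\theta(t)}\,\varphi'(t)\prod_{j=1}^nA_j(t),\qquad
A_j(t):=\frac{\sin\frac12(\varphi(t)-\tilde t_j)}{\sin\frac12(t-t_j)}.
\end{equation}
Each $A_j$ is positive and $2\pi$-periodic.

\smallskip\noindent\emph{Step 1: the argument of $h'$.}
Let $U$ be a component of $\Int T$, and let $\chi:\D\to U$ be a Riemann map. Apply Theorem~\ref{thm:lindelof} to $\chi$ and to $h\circ\chi$. Both tangent angles jump by $\pi$ at the same points, so their difference is continuous. Hence $h'/|h'|$ extends continuously to $\overline U$. Its boundary value at $\gamma(t)$ is the ratio $e^{-i\kappa\theta(t)}$ of the two unit tangent vectors. The two parameters of a double point give the same ratio, since both tangent vectors are reversed. So $h'/|h'|$ is continuous on all of $T$.

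Since $\C\setminus T$ is connected, this function has a continuous argument $v:T\to\R$. The function $v\circ\gamma+\kappa\theta$ is continuous with values in $2\pi\Z$, so we may assume that
\[
v(\gamma(t))=-\kappa\theta(t)\qquad\text{for all }t\in\R.
\]
The function $\log|h'|+iv$ is holomorphic near every point of $T^o$.

\smallskip\noindent\emph{Step 2: a level set.}
Suppose that $\theta$ is not constant. Choose $c$ in its range so that $c$ is not a critical value of $\theta$, and so that $-\kappa c$ is neither a critical value of $v$ on $T^o$ nor the value of $v$ at a singular point. Only countably many $c$ are excluded. The equation $\theta(t)=c$ then has a finite, positive number of solutions modulo $2\pi$. Let $N_+$ be the set of those with $\theta'>0$, and let $N_-$ be the set of those with $\theta'<0$. These two sets alternate around the circle.

The level set $\{v=-\kappa c\}$ is a compact one-manifold in $T^o$, transverse to $\partial T$, whose boundary is $\gamma(N_+\cup N_-)$. Orient it so that $\{v>-\kappa c\}$ lies on its left. This region meets $\partial T$ where $\theta<c$, and $T$ lies to the left of $\gamma$. So every arc of the level set starts in $\gamma(N_+)$ and ends in $\gamma(N_-)$. By the Cauchy--Riemann equations, $\log|h'|$ increases strictly along each arc. Therefore
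\begin{equation}\label{eq:ineq}
\prod_{t\in N_+}|h'(\gamma(t))|<\prod_{t\in N_-}|h'(\gamma(t))|.
\end{equation}

\smallskip\noindent\emph{Step 3: the opposite inequality.}
We show that every factor of $|h'|$ in \eqref{eq:hprime} has a larger product over $N_+$ than over $N_-$. This is clear for $\varphi'=1+\theta'$. Fix $j$, put $\delta:=c-\theta(t_j)\neq0$, and list $N_+\cup N_-$ in increasing order in $(t_j,t_j+2\pi)$. At these points both $t-t_j$ and $\varphi(t)-\tilde t_j=t-t_j+\delta$ lie in $(0,2\pi)$. So $|\delta|<2\pi$ and
\[
A_j(t)=\cos\frac\delta2+\sin\frac\delta2\,\cot\frac{t-t_j}2\qquad\text{for }t\in N_+\cup N_-.
\]
If $\delta>0$, then the list begins with a point of $N_+$, and $A_j$ decreases along it. If $\delta<0$, then the list begins with a point of $N_-$, and $A_j$ increases along it. In both cases, pairing consecutive points gives $\prod_{N_+}A_j>\prod_{N_-}A_j$. This contradicts \eqref{eq:ineq}.
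\end{proof}

\begin{prop}\label{prop:rigid-G}
Let $\Gamma,\tilde\Gamma\in\cbers$. If there is an equivalence $h:T(\Gamma)\to T(\tilde\Gamma)$, then $\Gamma=\tilde\Gamma$.
\end{prop}

\begin{proof}
Let $H:=h$ on $T(\Gamma)$ and $H:=\phi_{\tilde\Gamma}\circ\phi_\Gamma^{-1}$ on $\Pi(\Gamma)$. Then $H$ is continuous on $\Ch\setminus\bigcup D_j$ and conformal in the interior. It maps each $C_j$ homeomorphically onto $\tilde C_j$, preserving orientation. The function $W(z):=H(z)-z$ is holomorphic at $\infty$, vanishes there, and has bounded variation on each circle. Green's formula, applied in each of the Jordan domains that make up $\Ch\setminus\bigcup\overline{D_j}$, gives
\[
\iint_{\C\setminus\bigcup\overline{D_j}}|W'|^2=-\sum_{j=1}^n\frac1{2i}\oint_{C_j}\overline W\,dW,
\]
where the circles run counterclockwise. If $C_j$ and $\tilde C_j$ have radii $R$ and $\tilde R$, then on $C_j$ we have $W=\tilde Re^{i\varphi(t)}-Re^{it}+\mathrm{const}$, with $\varphi$ increasing by $2\pi$ over a period. Hence
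\[
\frac1{2i}\oint_{C_j}\overline W\,dW=\pi R^2+\pi\tilde R^2-\frac{R\tilde R}2\int_0^{2\pi}\cos(\varphi(t)-t)\,\big(dt+d\varphi(t)\big)\ \ge\ \pi(R-\tilde R)^2\ \geq\ 0.
\]
So $W'\equiv0$, and $W\equiv0$ on $\Pi(\Gamma)$. Thus $C_j=\tilde C_j$ for all $j$.
\end{proof}

\section{From Equivalences to Conformal Matings}\label{sec:mating}

The goal of this section is the following statement.

\begin{prop}\label{prop:mating}
Let $f\in\Sigma_d^*$ and $\Gamma\in\cbers$. Every equivalence $h:T(\Gamma)\to T(f)$ extends to a homeomorphism $\psi_\Gamma:\mathcal K(\Gamma)\to\overline{\mathcal T_\infty(\sigma_f)}$ that maps $\Int\mathcal K(\Gamma)$ conformally onto $\mathcal T_\infty(\sigma_f)$ and makes $\sigma_f$ a conformal mating of $\Gamma$ with $\overline z^d$.
\end{prop}

\subsection{A Coding Lemma}

A word $J=j_1j_2\cdots$ in the letters $1,\dots,n$ is \emph{reduced} if consecutive letters are different.

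\begin{definition}
A \emph{reflection system} is a compact metric space $K=T\cup X_1\cup\dots\cup X_n$ together with a map $S:\bigcup X_j\to K$. The sets $T$ and $X_j$ are closed and nonempty, $X_i\cap X_j\subset T$ for $i\ne j$, and the following hold.
\begin{enumerate}
\item[(R1)] $S$ is the identity on $s_j:=X_j\cap T$ and maps $X_j$ homeomorphically onto $Y_j:=T\cup\bigcup_{i\ne j}X_i$. We denote the inverse by $g_j:Y_j\to X_j$.
\item[(R2)] For reduced words $J=j_1\cdots j_k$, the diameter of the \emph{piece} $X_J:=g_{j_1}\circ\dots\circ g_{j_{k-1}}(X_{j_k})$ tends to $0$ as $k\to\infty$, uniformly in $J$.
\end{enumerate}
We put $g_J:=g_{j_1}\circ\dots\circ g_{j_k}$ and call $g_J(T)$ a \emph{tile}. A \emph{morphism} of reflection systems is a continuous map $\psi:K\to K'$ with $\psi(T)\subset T'$, $\psi(X_j)\subset X_j'$ and $\psi\circ S=S'\circ\psi$.
\end{definition}

\begin{lem}\label{lem:coding}
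Every continuous map $h:T\to T'$ with $h(s_j)\subset s_j'$ for all $j$ extends to a unique morphism $\psi$. If $h$ is a homeomorphism with $h(s_j)=s_j'$, then $\psi$ is a homeomorphism.
\end{lem}

\begin{proof}
A point of $K\setminus T$ lies in exactly one $X_j$. Follow the orbit of $z\in K$ until it enters $T$, and record these indices. Since $X_j\cap Y_j=s_j$, the resulting word $J$ is reduced. If $J$ has finite length $k\ge0$, put $\psi(z):=g'_J(h(S^{k}(z)))$. If $J$ is infinite, let $\psi(z)$ be the single point common to the nested pieces $X'_{j_1\cdots j_k}$. Any morphism extending $h$ must be given by these formulas.

The formulas give $\psi(X_j)\subset X_j'$ and $\psi\circ S=S'\circ\psi$. Hence $\psi\circ g_j=g_j'\circ\psi$ on $Y_j$. So $\psi$ is continuous on each tile and maps $X_J$ into $X'_J$. For every $k$, the space $K$ is a finite union of closed sets, namely the tiles of length less than $k$ and the pieces of length $k$. Continuity of $\psi$ now follows from (R2) for $K'$. For the last assertion, extend $h^{-1}$ and use uniqueness.
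\end{proof}

\begin{example}\label{ex:systems}
For $\Gamma\in\cbers$, the sphere with $X_j=\overline{D_j}$, $T=\Ch\setminus\bigcup D_j$ and $S=\rho_\Gamma$ is a reflection system. Here (R2) holds because reflection in a circle of radius $R$ increases the curvature of any disk outside it by at least $2/R$. Restricting to closed invariant sets, we get the system $\mathcal K(\Gamma)$, in which $T=T(\Gamma)$, and the systems $\overline{\D^*}$ and $\T$ for $\rho_{\bG}$. The circle carries a second system, with $S=\overline z^d$, with $T$ the set of $n$-th roots of unity, and with $X_j$ the arc $I_j$ from $\omega^{j-1}$ to $\omega^j$. We write $I_J$ for its pieces.

By Lemma~\ref{lem:coding}, the identity on the roots of unity extends to a homeomorphism from $(\T,\rho_{\bG})$ to $(\T,\overline z^d)$. This morphism is $\mathcal E$. Likewise $\phi_\Gamma|_{\Pi(\bG)}$ extends to a morphism $\overline{\D^*}\to\Ch$, which agrees with $\phi_\Gamma$ on $\D^*$. So $\phi_\Gamma$ extends continuously to $\T$, where it is a morphism $(\T,\rho_{\bG})\to\mathcal K(\Gamma)$.
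\end{example}

\subsection{The Schwarz Reflection as a Reflection System}

Fix $f\in\Sigma_d^*$ and put $\Omega':=\Omega\setminus\{\infty\}$. The rational map $f$ has degree $n$, and its critical values are $\infty$ and the cusps. So $\sigma:\sigma^{-1}(\Omega')\to\Omega'$ is a covering, and every point of $\Int T(f)$ has exactly $n$ preimages under $\sigma$. Moreover $\sigma^{-1}(\infty)=\{\infty\}$ and $\sigma(z)\sim-\overline z^d/d$ at $\infty$. As for polynomials \cite[\S9]{Mil06}, the B\"ottcher coordinate at $\infty$ lifts to a conformal map $\phi_\sigma$ of $\D^*$ onto the basin $\mathcal B$ of $\infty$, with
\[
\sigma(\phi_\sigma(z))=\phi_\sigma(\overline z^d).
\]
We are free to precompose $\phi_\sigma$ with a rotation by a power of $\omega$.

On the lower half-plane $\LL$, the map $\gamma:\LL\to\Omega'$ is a universal covering, and $\sigma(\gamma(u))=\gamma(\overline u)$. A \emph{branch of depth $k$} is a lift $b:\LL\to\sigma^{-k}(\Omega')$ with $\sigma^k\circ b=\gamma$. It is holomorphic or anti-holomorphic, and $|Db|\le|\gamma'|$ by \eqref{eq:expand}. So the branches are uniformly Lipschitz on bounded sets, and they extend to $\overline\LL$.

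\begin{lem}\label{lem:shrink}
For every compact $E\subset\overline\LL$, we have $\diam b(E)\to0$ as the depth of the branch $b$ tends to $\infty$, uniformly in $b$.
\end{lem}

\begin{proof}
Take branches whose depths tend to $\infty$. After subtracting constants and passing to a subsequence, they converge uniformly on compact subsets of $\overline\LL$ to a map that is holomorphic or anti-holomorphic in $\LL$. Let $B\subset\LL$ be a disk that $\gamma$ maps injectively into $\phi_\sigma(\{1<|z|<2\})$. A branch of depth $k$ maps $B$ injectively into $\phi_\sigma(\{1<|z|<2^{1/d^k}\})$. These bounded sets decrease to the empty set, so their areas tend to $0$. The limit map is therefore constant on $B$, and hence everywhere.
\end{proof}

\begin{lem}\label{lem:rays}
We can normalize $\phi_\sigma$ so that the ray $R_j:=\phi_\sigma(\{r\omega^{j-1}:1<r<\infty\})$ lands at $\zeta_j$ for every $j$.
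\end{lem}

\begin{proof}
Near its simple critical point $t_j$, the map $\gamma$ is invariant under a holomorphic involution $\iota\ne\mathrm{id}$ fixing $t_j$. By univalence of $f$, the involution sends points of $\LL$ to the upper half-plane. So $G(u):=\overline{\iota(u)}$ maps a small half-disk at $t_j$ into $\LL$ and satisfies $\sigma\circ\gamma\circ G=\gamma$. By the covering property, $G$ extends to a map $\LL\to\LL$ satisfying the same equation. Then $\gamma\circ G^k$ is a branch of depth $k$ that takes the value $\zeta_j$ at $t_j$. By Lemma~\ref{lem:shrink}, $\gamma\circ G^k\to\zeta_j$ uniformly on compact sets.

Lift $\phi_\sigma$ to a conformal map $\Phi:\LL\to\LL\cap\gamma^{-1}(\mathcal B)$ with $\gamma(\Phi(u))=\phi_\sigma(e^{iu})$. The B\"ottcher equation gives $\Phi^{-1}\circ G\circ\Phi(u)=-(\overline u+2\pi\ell)/d$ for some $\ell\in\Z$. This map preserves the half-line $\re u=-2\pi\ell/n$, whose image under $\gamma\circ\Phi$ is one of the $n$ rays in the statement. The tail of that ray is the union of the arcs $\gamma(G^k(E))$ for a single compact arc $E$. So the ray lands at $\zeta_j$.

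Thus the $n$ rays land at the $n$ cusps. Their preimages under $f|_{\D^*}$ are disjoint arcs from $\infty$ to the points $e^{it_j}$, so the rays and the cusps have the same cyclic order. A rotation makes the labels agree.
\end{proof}

The arcs $(f|_{\D^*})^{-1}(R_j)$ cut $\D^*$ into $n$ Jordan domains. Their images under $f$ are Jordan domains $V_j$, with boundaries $R_j\cup s_j\cup R_{j+1}\cup\{\infty\}$.

\begin{lem}\label{lem:system}
The set $K_f:=\Ch\setminus\mathcal B$, with $T=T(f)$, $X_j=K_f\cap\overline{V_j}$ and $S=\sigma$, is a reflection system. The map $\phi_\sigma$ extends continuously to $\T$, where it is a morphism $(\T,\overline z^d)\to K_f$.
\end{lem}

\begin{proof}
The rays lie in $\mathcal B$, so $X_i\cap X_j\subset T$ for $i\neq j$. Also $X_j\cap T$ is the side $s_j$. The map $\sigma$ is anti-holomorphic in $V_j$ and restricts to an orientation-preserving homeomorphism of $\partial V_j$. By the argument principle, there is $m_j\ge0$ such that $\sigma|_{V_j}$ takes every value in $V_j$ exactly $m_j$ times and every value outside $\overline{V_j}$ exactly $m_j+1$ times. Counting the preimages of a point of $\Int T$ gives $\sum(m_j+1)=n$, so every $m_j$ is $0$. Since $\sigma$ is open on $V_j$, it follows that $\sigma:\overline{V_j}\to\Ch\setminus V_j$ is a homeomorphism. Let $g_j$ be its inverse. As $\mathcal B$ is completely invariant, (R1) holds.

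We prove (R2) for the larger sets
\[
P_j:=\overline{V_j}\setminus\phi_\sigma(\{2<|z|\le\infty\}),\qquad P_J:=g_{j_1}\circ\dots\circ g_{j_{k-1}}(P_{j_k})\supset X_J.
\]
Choose a component $\widetilde V_j$ of $\LL\cap\gamma^{-1}(V_j)$. Then $P_j=\gamma(E_j)$ for a compact subset $E_j$ of the closure of $\widetilde V_j$. By uniqueness of lifts, $g_{j_1}\circ\dots\circ g_{j_{k-1}}\circ\gamma$ agrees on $\widetilde V_{j_k}$ with a branch of depth $k-1$. By continuity the two maps also agree on $E_{j_k}$. So $\diam P_J\to0$ uniformly, by Lemma~\ref{lem:shrink}.

Finally, induction on the length $k$ of $J$ shows that $\phi_\sigma$ maps the box
\[
\{r\xi:\ \xi\in I_J,\ 1<r\le2^{1/d^{k-1}}\}
\]
into $P_J$. Near any point of $\T$, the set $\D^*$ is covered by one such box or by two that share a radial side. So $\phi_\sigma$ extends continuously to $\T$. The extension maps $I_j$ into $X_j$ and $\omega^{j-1}$ to $\zeta_j$, and it satisfies the B\"ottcher equation.
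\end{proof}

\subsection{Construction of the Mating}

\begin{proof}[Proof of Proposition~\ref{prop:mating}]
By Lemmas~\ref{lem:coding} and~\ref{lem:system}, $h$ extends to a morphism $\psi_\Gamma:\mathcal K(\Gamma)\to K_f$ that is a homeomorphism. On the interior of a tile, $\psi_\Gamma$ is a composition of $h$ with an even number of anti-conformal maps. Adjacent tiles meet along circular arcs, so $\psi_\Gamma$ is conformal on $\Int\mathcal K(\Gamma)$ by Morera's theorem. The image of this set is $\bigcup_Jg_J(T^o(f))=\mathcal T_\infty(\sigma_f)$, which is therefore open. It is dense in $K_f$, because every piece contains a tile. So $K_f=\overline{\mathcal T_\infty(\sigma_f)}$, and condition (2) of Definition~\ref{def:mating} holds.

Put $\psi_p(w):=\phi_\sigma(1/w)$ for $w\in\overline\D$. Its image $\overline{\mathcal B}$ misses the open set $\mathcal T_\infty(\sigma_f)$, and condition (1) is the B\"ottcher equation.

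Both $\psi_\Gamma\circ\phi_\Gamma$ and $\phi_\sigma\circ\mathcal E$ are morphisms $(\T,\rho_{\bG})\to K_f$ that send $\omega^{j-1}$ to $\zeta_j$. By uniqueness in Lemma~\ref{lem:coding}, they are equal. That is,
\begin{equation}\label{eq:glue}
\psi_\Gamma(\phi_\Gamma(\xi))=\psi_p\big(\overline{\mathcal E(\xi)}\big)\qquad\text{for all }\xi\in\T.
\end{equation}
So $z\sim w$ implies $\psi_\Gamma(z)=\psi_p(w)$. Conversely, suppose that $\psi_\Gamma(z)=\psi_p(w)$. This point is not in $\mathcal B$, so $w=\overline{\mathcal E(\xi)}$ for some $\xi\in\T$. By \eqref{eq:glue} and injectivity of $\psi_\Gamma$, we get $z=\phi_\Gamma(\xi)\sim w$. This proves condition (3).
\end{proof}

\section{The Homeomorphism of Parameter Spaces}\label{sec:homeo}

Consider the relation
\[
\mathcal R:=\big\{(f,\Gamma)\in\Sigma_d^*\times\cbers:\ T(\Gamma)\text{ and }T(f)\text{ are equivalent}\big\}.
\]
We will show that $\mathcal R$ is closed and that its two projections have dense images.

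\begin{prop}\label{prop:closed}
The set $\mathcal R$ is closed.
\end{prop}

\begin{proof}
Let $(f_k,\Gamma_k)\in\mathcal R$ converge to $(f,\Gamma)$. Then the boundary curves of the polygons converge uniformly, side by side. Proposition~\ref{prop:mating} gives conformal isomorphisms $\psi_k:\Int\mathcal K(\Gamma_k)\to\mathcal T_\infty(\sigma_{f_k})$ that extend the equivalences. All these sets lie in a fixed disk, since $\phi_{\Gamma_k}$ is normalized and $\sigma_{f_k}(z)\sim-\overline z^d/d$ at $\infty$ uniformly in $k$.

Every point of $T^o(f)$ has a neighborhood that lies in $\mathcal T_\infty(\sigma_{f_k})$ for all large $k$. For an interior point this follows from the winding number of $\gamma_{f_k}$ about it. For a regular point $\gamma_f(t)$, take a small disk centered at $t$. Since $e^{it}$ is the only preimage of $\gamma_f(t)$ in $\overline{\D^*}$ and is not critical, $\gamma_{f_k}$ is injective on this disk and maps its closed upper half into $T^o(f_k)$ for large $k$. The image of the lower half is mapped by $\sigma_{f_k}$ onto the image of the upper half. This proves the claim. In the same way, using the circular reflections, every point of $T^o(\Gamma)$ has a neighborhood that lies in $\Int\mathcal K(\Gamma_k)$ for large $k$.

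By Montel's theorem we may assume that $\psi_k\to h$ locally uniformly near $T^o(\Gamma)$, and that $\psi_k^{-1}\to h^*$ locally uniformly near $T^o(f)$. The limits map $T^o(\Gamma)$ into $T(f)$ and $T^o(f)$ into $T(\Gamma)$, and they send regular points of each side to the side with the same label. By Lemma~\ref{lem:polygon}, each component of the interior of a polygon borders on three sides, while no three sides have a common point. So neither limit is constant on such a component. Hence $h$ and $h^*$ map interiors into interiors, and there they are inverse to each other.

By Carath\'eodory's theorem, $h$ extends continuously to the closure of each component of $\Int T(\Gamma)$. At a singular point $s_i\cap s_j$, every such extension takes a value lying on both the $i$-th and the $j$-th side of $T(f)$. There is only one such point. So $h$ extends continuously to $T(\Gamma)$ and preserves the labeled cusps. The same holds for $h^*$, and therefore $h$ is an equivalence.
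\end{proof}

\begin{notation}
Let $\Sigma^\circ$ be the set of $f\in\Sigma_d^*$ for which $T(f)$ has no double point.
\end{notation}

\begin{lem}\label{lem:dense}
The set $\Sigma^\circ$ is open in $\mathcal A$ and dense in $\Sigma_d^*$.
\end{lem}

\begin{proof}
Let $f\in\Sigma_d^*$, and let $F\in\mathcal A$ be close to $f$. If $F$ is injective on $\T$, then $F\in\Sigma^\circ$. Indeed, $\gamma_F$ then winds once about a given point of $\Int T(f)$, so it is a positively oriented Jordan curve, and $F$ is univalent on $\D^*$ by the argument principle. By Lemma~\ref{lem:local} and compactness, $\gamma_F(s)=\gamma_F(t)$ with $s\not\equiv t$ is possible only when $s$ and $t$ are close to the two parameters of a double point of $\gamma_f$. This proves openness.

For density, take small $\varepsilon>0$ and put
\[
F(z):=\frac{f(z)+\varepsilon\big(z^2f''(z)+d\,zf'(z)\big)}{1+\varepsilon d}.
\]
This map has the form \eqref{eq:form}. With $\gamma=\gamma_f$ and $q=q_f$, a direct computation gives
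\[
(1+\varepsilon d)\gamma_F=\gamma+\varepsilon e^{-i\kappa t}(\kappa q-iq'),\qquad
(1+\varepsilon d)q_F=q-\varepsilon(\kappa^2q+q'').
\]
In particular $F\in\mathcal A$, and $F\to f$ as $\varepsilon\to0$. Let $y$ be a parameter of a double point $z_0$ of $\gamma$, and let $\nu(y):=e^{-i\kappa y}\sgn q(y)$ be the unit normal pointing to the right. On a fixed interval about $y$, the function $q_F$ has the sign of $q(y)$. So for $t$ in this interval, \eqref{eq:normal} gives
\[
\re\Big(\overline{\nu(y)}\big((1+\varepsilon d)\gamma_F(t)-z_0\big)\Big)\ \ge\ \re\Big(\overline{\nu(y)}\big((1+\varepsilon d)\gamma_F(y)-z_0\big)\Big)=\varepsilon\kappa|q(y)|>0.
\]
The two parameters of $z_0$ have opposite normals. So the two corresponding arcs of $\gamma_F$ lie in disjoint half-planes. Hence $F$ is injective on $\T$, and $F\in\Sigma^\circ$.
\end{proof}

Let $\mathcal M$ be the set of $n$-tuples of distinct points of $\T$ in counterclockwise order whose first three entries are $1,\omega,\omega^2$. It is an open simplex of dimension $d-2$. A polygon $T$ without double points has a unique conformal map onto $\overline\D$ that sends its cusps to a tuple in $\mathcal M$. We denote this tuple by $m(T)$. Two such polygons are equivalent exactly when their tuples agree.

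\begin{lem}\label{lem:bers}
There is a continuous map $x\mapsto\Gamma_x$ from $\mathcal M$ to $\bers$ with $m(T(\Gamma_x))=x$.
\end{lem}

\begin{proof}
Let $\chi:T(\bG)\to\overline\D$ be the conformal map that fixes the cusps $\omega^{j-1}$. Let $Q_x(re^{it}):=re^{i\lambda_x(t)}$, where $\lambda_x$ is increasing and piecewise linear and $Q_x(\omega^{j-1})=x_j$. Spread the Beltrami coefficient of $Q_x\circ\chi$ over $\D$ by the action of $\bG$, and extend it by $0$ to $\D^*$. The result has norm less than $1$ and depends continuously on $x$ in $L^\infty$. By \cite{AB60}, it has a solution $\tau_x(z)=z+O(1/z)$ that depends continuously on $x$. Put $\Gamma_x:=\tau_x\bG\tau_x^{-1}$. Then $Q_x\circ\chi\circ\tau_x^{-1}$ maps $T(\Gamma_x)$ conformally onto $\overline\D$ and sends the cusps to $x$.
\end{proof}

\begin{prop}\label{prop:onto}
The map $f\mapsto m(T(f))$ sends $\Sigma^\circ$ onto $\mathcal M$.
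\end{prop}

\begin{proof}
The map is continuous by Theorem~\ref{thm:rado} and injective by Proposition~\ref{prop:rigid-f}. By Lemma~\ref{lem:dense}, $\Sigma^\circ$ is a nonempty manifold of the same dimension as $\mathcal M$. So the image is open, by invariance of domain.

Suppose that $x_k=m(T(f_k))$ converges to $x\in\mathcal M$. We may assume that $f_k\to f\in\Sigma_d^*$. Since $(f_k,\Gamma_{x_k})\in\mathcal R$, Proposition~\ref{prop:closed} gives $(f,\Gamma_x)\in\mathcal R$. Hence $f\in\Sigma^\circ$ and $m(T(f))=x$. So the image is also closed, and $\mathcal M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:mating} and condition (2) of Definition~\ref{def:mating}, $\sigma_f$ is a conformal mating of $\Gamma$ with $\overline z^d$ if and only if $(f,\Gamma)\in\mathcal R$. The set $\mathcal R$ is compact by Lemmas~\ref{lem:formula} and~\ref{lem:groups} and Proposition~\ref{prop:closed}. Its projections to $\Sigma_d^*$ and to $\cbers$ are injective, by Propositions~\ref{prop:rigid-G} and~\ref{prop:rigid-f} respectively.

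The image of the first projection contains $\Sigma^\circ$, by Lemma~\ref{lem:bers}, and $\Sigma^\circ$ is dense by Lemma~\ref{lem:dense}. The image of the second contains $\bers$, by Proposition~\ref{prop:onto}, because the polygon $T(\Gamma)=\tau(T(\bG))$ of a group in $\bers$ has no double point. Both images are compact, so both projections are onto. A continuous bijection of compact Hausdorff spaces is a homeomorphism. Therefore $\mathcal R$ is the graph of a homeomorphism $f\mapsto\Gamma_f$ from $\Sigma_d^*$ onto $\cbers$.
\end{proof}

\begin{rem}
By \eqref{eq:glue}, we have $\partial\mathcal T_\infty(\sigma_f)=\psi_{\Gamma_f}(\Lambda(\Gamma_f))=\phi_\sigma(\T)=\partial\mathcal B$. So the limit set of $\sigma_f$ is locally connected and bounds the basin of infinity, and $\sigma_f$ acts on it as $\rho_{\Gamma_f}$ acts on $\Lambda(\Gamma_f)$. These facts, and the connectedness of $\Sigma_d^*$, are steps in the proof of \cite{LMM20}. Here they are consequences.
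\end{rem}

\end{document}
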